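# The largest fragment of a killed fragmentation chain in an arbitrary environment

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider fragmentation chains, and more generally branching random walks, whose reproduction law changes arbitrarily from one generation to the next. Under uniform regularity conditions, and without stationarity, we prove that the logarithm of the largest fragment, centred at its median, converges in law to a randomly shifted Gumbel distribution. In particular, quenched convergence in law holds in random environments. We also determine the effect of killing at a barrier. These results rest on a conditional limit theorem which is valid for every barrier and, on the lattice, in every space-time environment.

## 1 Introduction and main results

The subject of this paper is the law of the largest fragment in a fragmentation chain whose splitting rule changes with time and whose fragments may be killed. On the logarithmic scale this is the maximum of a branching random walk in a varying environment, and we work in that generality.

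Knobloch and Kyprianou [14] killed a homogeneous fragmentation at an exponential barrier. Using multiplicative and additive martingales, they found when survival is possible and showed that killing does not alter the exponential rate of decay of the largest fragment. The finer question is whether the largest fragment has a limit law. In terms of the Fisher–Kolmogorov–Petrovskii–Piskounov (FKPP) equation, this asks for convergence to a wave.

In a constant environment the answer is known. For branching Brownian motion it goes back to [15] and [7], and Lalley and Sellke [17] identified the limit as a randomly shifted Gumbel law. Bachmann [3] treated branching random walks with independent log-concave steps, and Aïdékon [1] treated general ones.

Less is known when the environment varies. Fang [11] proved tightness for time-dependent reproduction laws. For environments that are random in time, Mallein and Miłoś [18] found the logarithmic correction to the maximum, and Kriechbaum [16] proved tightness in a model with Gaussian steps. For environments that are random in space, tightness was proved in [9] and [8]. To our knowledge, no limit law has been established for a branching random walk in a random environment.

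Each of the two classical methods meets an obstacle. That of [1] needs sharp estimates for a walk staying above a curve, and in a varying environment the curve is arbitrary. That of [15] and [3], developed for heterogeneous equations in [10] and [19], needs the number of crossings of two solutions to be nonincreasing. This requires exact total positivity, which is not available in general for dependent siblings such as the pieces of a fragment. We prove a crossing inequality that holds only up to a constant, and then remove the constant by a martingale argument.

### 1.1 Fragmentation chains in a varying environment

Let $E$ be $\mathbb R$ or $\mathbb Z$, and let $dy$ denote Lebesgue or counting measure. A particle of generation $k$ at $x\in E$ is replaced by a finite number $N$ of children at $X_1,\dots,X_N$. Their law depends measurably on $(k,x)$, and different particles reproduce independently. In a fragmentation chain, the position of a fragment is the logarithm of its size.

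Write $\mathbb P_{k,x}$ for the law of the process started from one particle of generation $k$ at $x$, and set $\mathbb P=\mathbb P_{0,0}$. A particle $w$ has generation $|w|$ and position $X_w$. Let $(\mathcal F_k)$ be the natural filtration and put
$$M_n=\max_{|w|=n}X_w,\qquad \max\emptyset=-\infty .$$

**Hypothesis 1.** There are constants $C,N_0,L\ge1$ and $\delta>0$ such that the following hold for all $k$ and $x$.

(a) The intensity measure of the children is finite and has a density $\mu_k(x,y)$, and
$$\mu_k(x,y')\,\mu_k(x',y)\le C\,\mu_k(x,y)\,\mu_k(x',y')\qquad\text{whenever }x<x',\ y<y'.$$

(b) If $N(B)$ is the number of children in a Borel set $B$, then $\mathbb E_{k,x}[N(B);\,N\le N_0]\ge\delta\,\mathbb E_{k,x}[N(B)]$.

(c) For all Borel sets $B_1,\dots,B_L$, the following event has $\mathbb P_{k,x}$-probability at most $1-\delta$: the initial particle has exactly one child in $B_1$, that child has exactly one child in $B_2$, and so on up to $B_L$.

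Condition (a) is total positivity up to a constant, and it concerns only the mean. Condition (b) says that no displacement occurs only in very large families. Condition (c) says that the process really branches. Our first result concerns environments that depend on time alone.

**Hypothesis 2.** We have $E=\mathbb R$ and $N\ge1$, and the joint law of the displacements of the children depends only on $k$. Conditions (b) and (c) hold. The intensity of the displacements has a density $\mu_k(h)$ with $C^{-1}g_k\le\mu_k\le Cg_k$ for some log-concave function $g_k$. Finally, for every $\theta>0$,
$$\sup_k\Big(\mathbb E_{k,0}[N^2]+\|\mu_k\|_\infty+\int(h^2+e^{\theta h})\,\mu_k(h)\,dh\Big)<\infty .$$

Log-concavity of $g_k$ gives (a), so Hypothesis 2 implies Hypothesis 1. No relation is assumed between the laws of different generations. Here are two examples, verified in Section 2.

1. *Binary fragmentation.* A fragment of generation $k$ splits in proportions $s$ and $1-s$, where $s$ has any density $p_k$ with $C^{-1}\le p_k\le C$ on $(0,1)$.
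2. *Independent displacements.* Here $N\ge1$ has bounded second moment and $\mathbb P_{k,0}(N\ge2)\ge\delta$. The displacements are i.i.d. and independent of $N$. Their density is within constant factors of a Gaussian or uniform density whose parameters stay in a compact set.

Define
$$\kappa_k(\theta)=\log\int e^{\theta h}\mu_k(h)\,dh,\qquad K_n=\sum_{k<n}\kappa_k,\qquad H(\theta)=\liminf_{n\to\infty}\frac{K_n(\theta)-\theta K_n'(\theta)}n .$$
The function $H$ is continuous, strictly decreasing and positive near $0$ (see Section 6). Set $\bar\theta=\sup\{\theta:H(\theta)>0\}$. In a constant environment $\bar\theta$ plays the role of $1+\bar p$ in [14]. The law of $M_n$ is continuous, so we may choose $m_n$ with $\mathbb P(M_n\le m_n)=1/2$.

**Theorem 1.** *Assume Hypothesis 2. Then $\bar\theta<\infty$, and there is a $(0,\infty)$-valued random variable $Y$ such that, for all $k\ge0$ and $x\in\mathbb R$,*
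$$\lim_{n\to\infty}\mathbb P(M_n\le m_n+x\mid\mathcal F_k)=\mathbb E\big[\exp(-e^{-\bar\theta x}Y)\mid\mathcal F_k\big]\qquad\text{a.s.}$$
*In particular, $M_n-m_n$ converges in law to $(G+\log Y)/\bar\theta$, where $G$ is a standard Gumbel variable independent of $Y$.*

The theorem holds for every admissible sequence of laws. It therefore gives quenched convergence in any random environment that satisfies the uniform bounds. If the environment is stationary and ergodic, with expectation $\mathbf E$, then $\bar\theta$ is almost surely the root of $\mathbf E[\kappa_0(\theta)-\theta\kappa_0'(\theta)]=0$.

### 1.2 Killed fragmentation chains

Given a sequence $b=(b_n)_{n\ge1}$, kill every particle of generation $n$ that is born below $b_n$, together with its descendants. Let $M_n^b$ be the maximum of the killed process. The barrier of [14] corresponds to $b_n=-x_0-cn$. If the barrier is slow enough, it changes the random shift in Theorem 1 and nothing else.

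**Theorem 2.** *Assume Hypothesis 2, and suppose that $\limsup_n(b_n-K_n'(\bar\theta))/n<0$. There is a random variable $Y^b\in[0,Y]$ such that, for all $x\in\mathbb R$ and $A\in\mathcal F_\infty$,*
$$\lim_{n\to\infty}\mathbb P\big(\{M_n^b\le m_n+x\}\cap A\big)=\mathbb E\big[\exp(-e^{-\bar\theta x}Y^b);\,A\big].$$
*Suppose moreover that the environment is stationary and ergodic, and that $b_n=-x_0-cn$ with $x_0\ge0$ and $c>-\mathbf E[\kappa_0'(\bar\theta)]$. Then, in almost every environment, $\{Y^b>0\}$ coincides a.s. with the event of survival, which has positive probability for large $x_0$.*

Both theorems come from a result that needs no homogeneity in space and no condition on the barrier. Note that Hypothesis 1 is preserved when children born in arbitrary space-time sets are killed. Call $p\in[0,1]$ *attainable* if $\mathbb P(M_n\le r_n)\to p$ along some subsequence, for some levels $r_n\in[-\infty,\infty)$.

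**Theorem 3.** *Assume Hypothesis 1. Assume also that $E=\mathbb Z$, or that all the functions $x\mapsto\mathbb P_{k,x}(M_n>r)$ are nondecreasing. For each attainable $p$ there is a $[0,\infty]$-valued random variable $Y_p$ with the following properties.*

(i) *Whenever $\mathbb P(M_n\le r_n)\to p$ along a subsequence, we have, along that subsequence and for every $k$,*
$$\mathbb P(M_n\le r_n\mid\mathcal F_k)\to\mathbb E[e^{-Y_p}\mid\mathcal F_k]\qquad\text{in }L^1 .$$

(ii) *If $p<p'$ are attainable, then either $Y_p=\gamma Y_{p'}$ a.s. for a constant $\gamma>1$, or $Y_{p'}=0$ a.s. on $\{Y_p<\infty\}$.*

This is a Lalley–Sellke theorem for arbitrary environments. It covers any process satisfying Hypothesis 2, killed at any barrier. It also covers uniformly elliptic finite-range walks on $\mathbb Z$ whose reproduction laws satisfy (b) and (c), with bounded mean, and depend arbitrarily on time and place. Infinite values do occur. For $r_n=-\infty$, the variable $e^{-Y_p}$ is the indicator of extinction, like the limit of the multiplicative martingale in [14].

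Our results have two limitations. Time is counted in generations, and the continuous-time process of [14] does not satisfy (a) in general. Also, we give no expansion of $m_n$.

The paper is organised as follows. Section 2 fixes notation, and Section 3 shows that finite multiplicative martingale limits have no atoms. Section 4 proves the crossing inequality, from which Section 5 deduces Theorem 3. Section 6 deals with additive martingales. Theorems 1 and 2 are proved in Sections 7 and 8.

## 2 Preliminaries

For measurable $f:E\to[0,1]$ put
$$T_kf(x)=\mathbb E_{k,x}\Big[1-\prod_{i\le N}\big(1-f(X_i)\big)\Big].$$
This operator is monotone and continuous under pointwise convergence. The function $\lambda\mapsto1-\prod_i(1-\lambda f(X_i))$ is concave on $[0,1]$, so
$$T_k(\lambda f)\ge\lambda T_kf\qquad\text{for }0\le\lambda\le1. \tag{1}$$

A *solution* is a sequence $v=(v_k)_{k\ge0}$ of measurable $[0,1]$-valued functions with $v_k=T_kv_{k+1}$. The functions
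$$u^r_{k,n}(x)=\mathbb P_{k,x}(M_n>r)$$
satisfy this recursion for $k<n$, with $u^r_{n,n}=\mathbf 1_{(r,\infty)}$. A solution is *critical* if it is the pointwise limit of $(u^{r_n}_{k,n})_k$ along some subsequence, for some levels $r_n$.

A *cascade* $Z$ assigns to each particle $w$ a value $Z(w)\in[0,\infty]$, which is a measurable function of $|w|$ and of the positions of $w$ and its descendants. We require that, a.s. under every $\mathbb P_{k,x}$, the value $Z(w)$ is the sum of the values of the children of $w$. We also write $Z$ for the value at the initial particle. The *profile* of $Z$ is
$$z_k(x)=1-\mathbb E_{k,x}[e^{-Z}].$$

By the branching property, $z$ is a solution and
$$\mathbb E[e^{-Z(w)}\mid\mathcal F_k]=\prod_{w'\succeq w,\ |w'|=k}\big(1-z_k(X_{w'})\big),$$
where $w'\succeq w$ means that $w'$ descends from $w$. Hence
$$\sum_{w'\succeq w,\ |w'|=k}-\log\big(1-z_k(X_{w'})\big)\longrightarrow Z(w)\qquad\text{a.s.} \tag{2}$$
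Conversely, for any solution $v$ the corresponding products are bounded martingales. Formula (2) then defines a cascade $Y^v$ with profile $v$. This correspondence is familiar from the theory of the smoothing transform [6], [2].

**Lemma 4.** *The two examples of Section 1.1 satisfy Hypothesis 2.*

*Proof.* In Example 2, condition (b) holds because the size-biased law of $N$ has bounded mean. Condition (c) holds with $L=1$, because a binomial variable with at least two trials equals $1$ with probability at most $1/2$. The other conditions are clear.

In Example 1, $\mu_k(h)$ is comparable to $e^h\mathbf 1_{\{h<0\}}$ and $N=2$, so only (c) needs proof. Take $L=2$, work with sizes, and start from size $1$. If the event in (c) has probability close to one, then $B_1\cap(0,1)$ has measure at least $1/3$. So $B_1\cap(0,1)$ meets some interval $[a,3a/2]$ in a set $S$ of measure at least $1/30$.

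Any three points of $S$ can be written as $t_1+t_2$, $t_2+t_3$, $t_3+t_1$ with $t_i\in(0,1)$. Two of the three $t_i$ are both in $B_2$ or both outside it. Therefore the pairs $(t,t')$ with $t+t'\in S$ and $\mathbf 1_{B_2}(t)=\mathbf 1_{B_2}(t')$ cover an area of at least $|S|^3/6$. With probability at least $C^{-2}|S|^3/6$, the first child thus lies in $B_1$ and has zero or two children in $B_2$. This proves (c). ∎

## 3 Multiplicative martingales

Hypothesis 1 is in force in Sections 3–5. We first show that no single line of descent carries a positive share of a finite cascade.

**Lemma 5.** *Let $Z$ be a cascade with profile $z$. Under every $\mathbb P_{j,x}$, almost surely on $\{Z<\infty\}$,*
$$\max_{|w|=k}z_k(X_w)\to0\qquad\text{and}\qquad\sum_{|w|=k}z_k(X_w)\to Z .$$

*Proof.* By (2), it suffices to show that $\max_{|w|=k}Z(w)\to0$ on $\{Z<\infty\}$. Otherwise, by König's lemma, there is with positive probability a ray along which $Z$ decreases to a limit in $(0,\infty)$. Restart the process from a particle far along this ray. We obtain a starting point and a number $t>0$ for which the event
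$$G=\{Z<2t,\text{ and }Z(w)>t\text{ along some ray}\}$$
has positive probability. On $G$, each generation contains exactly one particle $\xi_k$ with $Z(\xi_k)>t$.

We need an elementary fact. Let $A_1,\dots,A_l$ be independent events, exactly one of which occurs with probability at least $1-\eta$, where $\eta\le1/100$. Let $i$ be the first index with $\mathbb P(A_1\cup\dots\cup A_i)\ge\sqrt\eta$. Two events occur with probability at most $\eta$, so $\mathbb P(\bigcup_{j>i}A_j)\le\sqrt\eta$. Hence
$$\mathbb P\Big(\bigcup_{j\ne i}A_j\Big)\le2\sqrt\eta\qquad\text{and}\qquad\mathbb P(A_i)\ge1-3\sqrt\eta .$$

Apply this, conditionally on $\mathcal F_k$, to the events $\{Z(w)>t\}$ with $|w|=k$. Put $B_k=\{x:\mathbb P_{k,x}(Z>t)>1/2\}$. Since $\mathbb P(G\mid\mathcal F_k)\to\mathbf 1_G$, we find that on $G$, outside an event of probability $o(1)$, the only particle of generation $k$ in $B_k$ is $\xi_k$.

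Let $G_k=\{\mathbb P(G\mid\mathcal F_k)>1/2\}$. Let $D_k$ be the event that each generation $i=k,\dots,k+L$ has exactly one particle in $B_i$, and that these particles form a line of descent. We have shown that $\mathbb P(G_k\cap D_k)\ge\mathbb P(G)-o(1)$. On the other hand, (c) gives
$$\mathbb P(G_k\cap D_k)\le(1-\delta)\mathbb P(G_k)\to(1-\delta)\mathbb P(G),$$
a contradiction. ∎

## 4 A crossing inequality

The next lemma is a version, up to a constant, of the composition rule for totally positive kernels [12]. The constant does not grow under iteration.

Fix $D\ge1$. Call a pair $(f,g)$ of bounded nonnegative functions *$D$-ordered* if $f(y)g(y')\le Df(y')g(y)$ for all $y<y'$.

**Lemma 6.** *Let $Q$ be a finite kernel whose density satisfies $Q(x,y')Q(x',y)\le DQ(x,y)Q(x',y')$ for $x<x'$ and $y<y'$. If $(f,g)$ is $D$-ordered, then $Qf(x)Qg(x')\le D\,Qf(x')Qg(x)$ for all $x<x'$.*

*Proof.* The difference of the two sides is
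$$\iint Q(x,y)Q(x',y')\big[f(y)g(y')-Df(y')g(y)\big]\,dy\,dy' .$$
The diagonal contributes at most $0$. For $y<y'$ put
$$P=Q(x,y)Q(x',y'),\quad P'=Q(x,y')Q(x',y),\quad A=f(y)g(y'),\quad B=f(y')g(y).$$
The points $(y,y')$ and $(y',y)$ together contribute $A(P-DP')+B(P'-DP)$. Since $P'\le DP$, this is nonpositive when $P\le DP'$. Otherwise $A\le DB$ bounds it by $BP'(1-D^2)\le0$. ∎

**Proposition 7.** *There is a constant $\Gamma\ge2$ with the following property. Let $v$ be a solution and let $u_k=u^r_{k,n}$. For no $k\le n$ and $x<x'$ do we have*
$$u_k(x)>\Gamma v_k(x)\qquad\text{and}\qquad v_k(x')>\Gamma u_k(x'). \tag{3}$$
*The same holds, for all $k$, if $u$ is a critical solution.*

*Proof.* We first cap both sequences, in order to control the dependence between siblings. We then apply Lemma 6 to their difference.

*Part I.* Put $\hat v_n=v_n/2$ and $\hat v_k=\min(T_k\hat v_{k+1},1/2)$, and define $\hat u$ in the same way. Backward induction and (1) give
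$$v_k/2\le\hat v_k\le v_k,\qquad u_k/2\le\hat u_k\le u_k .$$
Fix $k<n$, and write $a=\hat u_{k+1}$ and $b=\hat v_{k+1}$. Let $\rho(x)$ be the slope of the chord of $s\mapsto\min(s,1/2)$ between $T_ka(x)$ and $T_kb(x)$, with $\rho(x)=0$ if these coincide. Define
$$Q_kf(x)=\rho(x)\,\mathbb E_{k,x}\Big[\sum_if(X_i)\int_0^1\prod_{j\ne i}\big(1-sa(X_j)-(1-s)b(X_j)\big)\,ds\Big].$$

Differentiating the full product in $s$ shows that $Q_k(a-b)=\hat u_k-\hat v_k$. Dropping $b$ from the product gives $Q_ka\le\rho\,T_ka\le\hat u_k$, where the last step uses the concavity of the cap. Likewise $Q_kb\le\hat v_k$.

Every factor in the product lies in $[1/2,1]$. By (b), the density of $Q_k$ therefore lies between $\delta2^{-N_0}\rho(x)\mu_k(x,y)$ and $\rho(x)\mu_k(x,y)$. By (a), Lemma 6 applies to $Q_k$ with $D=C4^{N_0}\delta^{-2}$.

*Part II.* Let $f_n$ and $g_n$ be the positive and negative parts of $\hat u_n-\hat v_n$. Then $f_n$ vanishes on $(-\infty,r]$ and $g_n$ vanishes on $(r,\infty)$, so $(f_n,g_n)$ is $D$-ordered. Put $f_k=Q_kf_{k+1}$ and $g_k=Q_kg_{k+1}$. By induction, $(f_k,g_k)$ is $D$-ordered and
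$$f_k-g_k=\hat u_k-\hat v_k,\qquad f_k\le\hat u_k,\qquad g_k\le\hat v_k .$$
Take $\Gamma=2(1+\sqrt D)$. If (3) holds, then
$$f_k(x)\ge\hat u_k(x)-\hat v_k(x)>\sqrt D\,\hat v_k(x)\ge\sqrt D\,g_k(x).$$
In the same way, $g_k(x')>\sqrt Df_k(x')$. Multiplying these inequalities contradicts the $D$-ordering.

The inequalities in (3) are strict, so the conclusion passes to pointwise limits. ∎

Let $u$ be critical and let $v$ be any solution. Denote by $I_k$ the set of points lying at or to the left of some point where $v_k>\Gamma u_k$. This is a left half-line, possibly empty or equal to $E$. Proposition 7 says that
$$u_k\le\Gamma v_k\ \text{ on }I_k,\qquad v_k\le\Gamma u_k\ \text{ off }I_k. \tag{4}$$

## 5 Comparison of critical solutions

We now remove the constant $\Gamma$. A cascade can be multiplied by any factor $\lambda$, while $\Gamma$ stays fixed.

**Theorem 8.** *Let $u$ and $v$ be critical solutions and let $t>0$. Either $Y^u\le tY^v$ a.s. under every $\mathbb P_{j,x}$, or $Y^u\ge tY^v$ a.s. under every $\mathbb P_{j,x}$.*

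*Proof.* We split the difference of the two cascades into mutually singular parts, and then show that one part vanishes.

*Part I.* Write $Y=Y^u$ and $Y'=tY^v$. With the convention $(a-\infty)_+=0$ for all $a\in[0,\infty]$, define
$$Z(w)=\lim_{k\to\infty}\sum_{w'\succeq w,\ |w'|=k}\big(Y(w')-Y'(w')\big)_+ .$$
Define $Z'$ by exchanging $Y$ and $Y'$. The sums are nondecreasing in $k$. Thus $Z$ and $Z'$ are cascades, with
$$(Y-Y')_+\le Z\le Y,\qquad(Y'-Y)_+\le Z'\le Y' .$$
For $\lambda\ge1$, let $z^\lambda$ and $z'^\lambda$ be the profiles of $\lambda Z$ and $\lambda Z'$, and write $z=z^1$, $z'=z'^1$. Then
$$z^\lambda\le\lambda z\le\lambda u,\qquad z'^\lambda\le\lambda z'\le\lambda(t\vee1)v. \tag{5}$$

We claim that, a.s. on $\{Y'<\infty\}$,
$$\sum_{|w|=k}\min(z_k,z_k')(X_w)\to0. \tag{6}$$
By (2), for every $l$ the limit superior of this sum is at most $\sum_{|w|=l}\min(Z(w),Z'(w))$. Moreover,
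$$\min(Z(w),Z'(w))\le Z'(w)-\big(Y'(w)-Y(w)\big)_+ .$$
Indeed, this is trivial if $Y(w)=\infty$. Otherwise it is an equality, since $Z'(w)-Z(w)=Y'(w)-Y(w)$. The sum of the right-hand side over $|w|=l$ tends to $0$ as $l\to\infty$, by the definition of $Z'<\infty$. This proves (6). By symmetry, (6) also holds on $\{Y<\infty\}$.

*Part II.* Fix $\lambda$. Let $I_k$ be the half-line in (4) for the pair $(u,z'^\lambda)$, and let $J_k$ be the one for $(v,z^\lambda)$. Two left half-lines are always nested.

Suppose that $J_k\subset I_k$ for infinitely many $k$, and consider only those $k$. Off $I_k$ we have $z_k^\lambda\le\Gamma v_k$. On $I_k$, (4) and (5) give
$$z_k^\lambda\le\lambda u_k\le\lambda\Gamma z_k'^\lambda\le\lambda^2\Gamma z_k' .$$
Since also $z_k^\lambda\le\lambda z_k$, we obtain on all of $E$
$$z^\lambda_k\le\Gamma v_k+\lambda^2\Gamma\min(z_k,z_k'). \tag{7}$$

Work under any $\mathbb P_{j,x}$, on the event $\{Y^v<\infty\}$. By (5) and (7), $z^\lambda_k$ is at most a constant multiple of $v_k$. Hence $\max_{|w|=k}z_k^\lambda(X_w)\to0$ by Lemma 5, and (2) gives $\sum_{|w|=k}z_k^\lambda(X_w)\to\lambda Z$ along our sequence of $k$. Summing (7) over the particles and using (6), we find
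$$\lambda Z\le\Gamma Y^v\qquad\text{a.s. on }\{Y^v<\infty\}. \tag{8}$$
If instead $I_k\subset J_k$ for infinitely many $k$, the symmetric argument gives
$$\lambda Z'\le\Gamma Y^u\qquad\text{a.s. on }\{Y^u<\infty\}. \tag{9}$$

Which case occurs does not depend on the starting point. One of them occurs for a sequence of $\lambda$ tending to infinity. If it is (8), then $Z=0$ on $\{Y'<\infty\}$, and so $Y\le Y'$. If it is (9), then $Y'\le Y$. ∎

*Proof of Theorem 3.* Suppose that $\mathbb P(M_n\le r_n)\to p$ along a subsequence. By a diagonal argument, together with Helly's theorem if $E=\mathbb R$, every further subsequence contains one along which $u_{k,n}^{r_n}$ converges pointwise for all $k$. The limit $u$ is a critical solution with $\mathbb E[e^{-Y^u}]=p$. Along this subsequence,
$$\mathbb P(M_n\le r_n\mid\mathcal F_k)=\prod_{|w|=k}\big(1-u^{r_n}_{k,n}(X_w)\big)\to\mathbb E[e^{-Y^u}\mid\mathcal F_k].$$
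By Theorem 8 with $t=1$, any two critical cascades are ordered. If they have the same value of $p$, they are therefore equal $\mathbb P$-a.s. This defines $Y_p$ and proves (i).

For $p<p'$, put $\gamma=\inf\{t:Y_p\le tY_{p'}\ \mathbb P\text{-a.s.}\}$. We have $\gamma>1$, since $Y_p\le Y_{p'}$ would give $p\ge p'$. Theorem 8 shows that $Y_p\ge tY_{p'}$ for all $t<\gamma$. The cases $\gamma<\infty$ and $\gamma=\infty$ are the two alternatives in (ii). ∎

## 6 Additive martingales

From now on we assume Hypothesis 2. The letter $C$ denotes constants that may change from line to line.

Consider the probability densities $e^{\theta h-\kappa_k(\theta)}\mu_k(h)$, for all $k$ and for $\theta$ in a bounded subset of $[0,\infty)$. They have bounded second moments. They also give mass at least $1/2$ to a fixed interval, on which they are uniformly bounded. Hence $\kappa_k$ and $\kappa_k'$ are bounded, and $\kappa_k''$ is bounded above and away from zero. Since $(\kappa_k-\theta\kappa_k')'=-\theta\kappa_k''$, the function $H$ is continuous and strictly decreasing.

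By (c) with $B_i=\mathbb R$, a particle has at least two descendants $L$ generations later with probability at least $\delta$. As $N\ge1$, the population size $\mathcal N_k$ tends to infinity a.s. The same bound shows that $H$ is positive near $0$.

Define the additive martingale
$$W_k(\theta)=\sum_{|w|=k}e^{\theta X_w-K_k(\theta)} .$$
Its limit $W(\theta)$, computed in each subtree, is a cascade. The following lemma adapts the $L^p$ argument of Biggins [5].

**Lemma 9.** *If $0<\theta<\bar\theta$, then $0<W(\theta)<\infty$ a.s. under every $\mathbb P_{j,x}$.*

*Proof.* For $p\in(1,3/2]$ put $\Lambda_k=K_k(p\theta)-pK_k(\theta)$. Taylor's formula gives
$$\Lambda_k\le-(p-1)\big(K_k(\theta)-\theta K_k'(\theta)\big)+C(p-1)^2k .$$
As $H(\theta)>0$, we can fix $p$ and $\varepsilon>0$ such that $\Lambda_k+\varepsilon k\to-\infty$. By the Hölder and Cauchy–Schwarz inequalities,
$$\mathbb E_{k,0}\Big[\Big(\sum_ie^{\theta X_i}\Big)^p\Big]\le\mathbb E_{k,0}\Big[\sum_iN^{p-1}e^{p\theta X_i}\Big]\le\mathbb E_{k,0}[N^{2p-1}]^{1/2}e^{\kappa_k(2p\theta)/2}\le C .$$

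We use the inequality $\mathbb E|\sum\zeta_i|^p\le2\sum\mathbb E|\zeta_i|^p$ for martingale differences $\zeta_i$ [4], first within each generation and then across generations. It shows that the martingale started in generation $j$, normalised to have mean one, has $p$-th moments at most
$$C\sum_{k\ge j}e^{\Lambda_k-\Lambda_j}.$$
In particular its limit has mean one.

There are infinitely many $j$ such that $\Lambda_k+\varepsilon k\le\Lambda_j+\varepsilon j$ for all $k\ge j$. For those $j$ the moment bound is uniform, so Hölder's inequality gives $\mathbb P_{j,0}(W(\theta)>0)\ge\varepsilon'$ for a fixed $\varepsilon'>0$. From any starting point, $W(\theta)$ therefore vanishes with probability at most $\mathbb E[(1-\varepsilon')^{\mathcal N_j}]$. This tends to $0$ along those $j$. ∎

For $0<\theta<\bar\theta$, let $v^{\theta,\lambda}$ be the profile of $\lambda W(\theta)$. By Lemma 9,
$$v^{\theta,\lambda}_k(x)\le\lambda e^{\theta x-K_k(\theta)},\qquad v_k^{\theta,\lambda}(x)\to1\ \text{ as }x\to\infty\text{ or }\lambda\to\infty. \tag{10}$$

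## 7 The limit law of the largest fragment

To apply Theorem 8 we must rule out infinite cascades. We do this by showing that critical solutions are not too steep.

Order each family uniformly at random. The identity $1-\prod_i(1-f_i)=\sum_if_i\prod_{j<i}(1-f_j)$ gives, for nondecreasing $f$,
$$T_kf(x)=\int q_k^f(x,h)\,\mu_k(h)\,f(x+h)\,dh. \tag{11}$$
Here $q_k^f(x,h)$ is the Palm expectation, given a child with displacement $h$, of the product of $1-f$ over the positions of its older siblings. It is nonincreasing in $x$. By (b), the child is the oldest with Palm probability at least $\delta/N_0$, so we may take $\delta/N_0\le q_k^f\le1$.

The next proof modifies one step of a path, in the spirit of the ratio limit theorem of Kingman and Orey [13].

**Lemma 10.** *There are $a_0,c_0>0$ such that every critical solution satisfies $u_k(x-a_0)\ge c_0u_k(x)$ for all $k$ and $x$.*

*Proof.* Call a displacement $h$ in generation $j$ *bad* if $g_j(h+a_0)<g_j(h)/2$. By log-concavity, the bad displacements form a final segment of the support of $g_j$, starting at some $h_0$. Integrating the inequality over this segment gives
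$$\int_{\rm bad}g_j\le2\int_{h_0}^{h_0+a_0}g_j\le Ca_0 .$$
Let $\bar\mu=\sup_j\int\mu_j$. Choose $a_0$ so small that $\int_{\rm bad}\mu_j\le1/(16\bar\mu)$ for all $j$.

The hypotheses are uniform in time, so we may take $k=0$. Iterating (11) gives $u^r_{0,n}(x)=\int\pi(x;\mathbf h)\,d\mathbf h$, where $x_j=x+h_0+\dots+h_{j-1}$ and
$$\pi(x;\mathbf h)=\mathbf 1_{\{x_n>r\}}\prod_{j<n}q_j(x_j,h_j)\,\mu_j(h_j).$$
Here $q_j$ is the weight in (11) for $f=u^r_{j+1,n}$. Paths with at least $n/2$ bad steps contribute at most $2^n16^{-n/2}=2^{-n}$.

Suppose that $h_j$ is not bad. Lower the starting point by $a_0$ and replace $h_j$ by $h_j+a_0$. The earlier factors do not decrease, and the later ones are unchanged. The $j$-th factor is multiplied by at least a constant $c_1>0$. Integrating over paths and summing over $j$, we obtain
$$n\,u^r_{0,n}(x-a_0)\ge c_1\frac n2\big(u_{0,n}^r(x)-2^{-n}\big).$$
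Divide by $n$ and pass to the limit. ∎

*Proof of Theorem 1.* By Helly's theorem, let $u$ be a subsequential pointwise limit of $(u^{m_n}_{k,n})_k$. Each $u_k$ is nondecreasing, $u_0(0)=1/2$, and every translate $u(\cdot+a)$ is critical. Let $Y(a)$ be the value of the cascade of $u(\cdot+a)$ under $\mathbb P$, so that $u_0(a)=1-\mathbb E[e^{-Y(a)}]$.

*Part I: tightness.* Put $\omega_k=u_k(-\infty)$, or alternatively $\omega_k=u_k(+\infty)$. In both cases $\omega$ is a solution that is constant in space, and
$$1-\omega_0=\mathbb E[(1-\omega_k)^{\mathcal N_k}].$$
Suppose that $0<\omega_0<1$. Then $\omega_k>0$ for all $k$, and $\omega_k\to0$ because $\mathcal N_k\to\infty$. Choose $k$ with $\Gamma\omega_k<1$, and let $v=v^{\theta',1}$ for some $\theta'\in(0,\bar\theta)$. By (10), there are $x<x'$ with $\omega_k>\Gamma v_k(x)$ and $v_k(x')>\Gamma\omega_k$. A distant translate of $u$ then satisfies (3), which is impossible. Hence $u_0(-\infty)=0$ and $u_0(+\infty)=1$. The same follows for every $u_k$.

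*Part II: the form of the limit.* Lemmas 5 and 10 give
$$Y(a)\le Y(a+a_0)\le Y(a)/c_0 .$$
Up to null sets, the events $\{Y(a)=0\}$ and $\{Y(a)=\infty\}$ therefore do not depend on $a$. Their probabilities are at most $1-u_0(a)$ and $u_0(a)$ respectively, so both are null by Part I. The same argument applies from every generation. Thus $Y^u$ is positive and finite under every $\mathbb P_{j,x}$.

Theorem 8, applied for all $t$, shows that any two positive and finite critical cascades are proportional, with the same constant under every $\mathbb P_{j,x}$. Hence $Y(x+a)=\gamma(a)Y(x)$ for all $x$ and $a$. The function $\gamma$ is multiplicative, nondecreasing and, by Part I, nonconstant. So $\gamma(a)=e^{\theta a}$ for some $\theta\in(0,\infty)$, and
$$u_k(x)=1-\mathbb E_{k,0}\big[\exp(-e^{\theta x}Y^u)\big]. \tag{12}$$

Any other subsequential limit has a proportional cascade, and $u_0(0)=1/2$ forces the constant to be $1$. The whole sequence therefore converges to $u$. With $Y=Y(0)$ we obtain
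$$\mathbb P(M_n\le m_n+x\mid\mathcal F_k)\to\prod_{|w|=k}\big(1-u_k(X_w-x)\big)=\mathbb E\big[\exp(-e^{-\theta x}Y)\mid\mathcal F_k\big].$$
It remains to show that $\theta=\bar\theta$. We shall use that, by (12), $e^{-\theta x}u_k(x)$ is nonincreasing in $x$.

*Part III: $\theta\ge\bar\theta$.* Let $0<\theta'<\bar\theta$. Choose $x_1$ with $\Gamma u_0(x_1)<1$, and then $\lambda$ with $v_0^{\theta',\lambda}(x_1)>\Gamma u_0(x_1)$. Proposition 7 and (10) give $u_0(x)\le\Gamma\lambda e^{\theta'x}$ for $x<x_1$. Since $u_0(x)\ge e^{\theta x}/2$ for $x\le0$, we get $\theta\ge\theta'$. In particular $\bar\theta$ is finite.

*Part IV: $\theta\le\bar\theta$.* Let $q_k$ be the weight in (11) for $f=u_{k+1}$. Let $(\xi_k)$ be the Markov chain, started at $0$, whose step $h_k=\xi_{k+1}-\xi_k$ has density
$$q_k(x,h)\,\mu_k(h)\,\frac{u_{k+1}(x+h)}{u_k(x)}\qquad\text{given }\xi_k=x.$$
Mark each particle $w$ of generation $k$ independently with probability $u_k(X_w)$. By iterating (11), $\xi_k$ has the law of the position of the lexicographically first marked particle, given that there is one. Hence, for every Borel set $B$,
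$$\tfrac12\mathbb P(\xi_k\in B)\le\mathbb E\Big[1\wedge\sum_{|w|=k}u_k(X_w)\mathbf 1_{\{X_w\in B\}}\Big]. \tag{13}$$

Choose $A_0$ such that $\mu_k$ has mass at least $1/2$ on $[-A_0,\infty)$ for all $k$. Then (11) gives $u_k(x)\ge C^{-1}u_{k+1}(x-A_0)$, and so
$$u_{k+1}(x+h)\le Ce^{\theta h_+}u_k(x).$$
It follows that the steps $h_k$ have bounded second moments, and that
$$\Delta_k:=\log\frac{u_{k+1}(\xi_{k+1})}{u_k(\xi_k)}-\theta h_k+\kappa_k(\theta)\le C+\theta|h_k| .$$

We claim that $\mathbb E[(\Delta_k)_+]\to0$. Fix $A>0$ and $\eta\in(0,1)$. Call $y$ *regular* at time $k$ if
$$u_k(y+A)\le\eta\qquad\text{and}\qquad u_k(y+A)\ge(1-\eta)e^{2\theta A}u_k(y-A).$$
By Lemma 5, $\max_{|w|=k}u_k(X_w+A)\to0$ and
$$\sum_{|w|=k}\big[e^{2\theta A}u_k(X_w-A)-u_k(X_w+A)\big]\to e^{\theta A}Y-e^{\theta A}Y=0 .$$
The terms of this sum are nonnegative. Where the second condition for regularity fails, they are at least $\eta e^{\theta A}u_k(X_w)$. By (13), $\xi_k$ is therefore regular with probability tending to one.

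Suppose that $\xi_{k+1}$ is regular at time $k+1$ and that $|h_k|\le A/2$. For $|h|\le A/2$ we then have $u_{k+1}(\xi_k+h)\le\eta$ and
$$(1-\eta)e^{\theta(h-h_k)}\le\frac{u_{k+1}(\xi_k+h)}{u_{k+1}(\xi_{k+1})}\le e^{\theta A}.$$
For $f\le\eta$ we have $T_kf(x)\ge\int f(x+h)\mu_k(h)\,dh-\eta\|f\|_\infty\mathbb E_{k,0}[N^2]$. Applying this to the restriction of $u_{k+1}$ to $[\xi_k-A/2,\xi_k+A/2]$ yields
$$\frac{u_k(\xi_k)}{u_{k+1}(\xi_{k+1})}\ge(1-\eta)e^{-\theta h_k}\int_{-A/2}^{A/2}e^{\theta h}\mu_k(h)\,dh-C\eta e^{\theta A}.$$
Let $k\to\infty$, then $\eta\to0$, then $A\to\infty$. We find that $(\Delta_k)_+\to0$ in probability, and the claim follows by uniform integrability.

Now sum the $\Delta_j$ over $j<k$. For every $\varepsilon>0$ and all large $k$, with probability at least $1/2$,
$$u_k(\xi_k)\le e^{\varepsilon k+\theta\xi_k-K_k(\theta)}.$$
So (13) and the subadditivity of $y\mapsto y^s$ give, for $s\in(0,1)$,
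$$\tfrac14\le\mathbb E\big[1\wedge e^{\varepsilon k}W_k(\theta)\big]\le\exp\big(s\varepsilon k+K_k(s\theta)-sK_k(\theta)\big).$$
Finally,
$$K_k(s\theta)-sK_k(\theta)\le(1-s)\big(K_k(\theta)-\theta K_k'(\theta)\big)+C(1-s)^2k .$$
Letting $k\to\infty$, then $\varepsilon\to0$, then $s\to1$, we obtain $H(\theta)\ge0$. As $H$ is strictly decreasing, $\theta\le\bar\theta$. ∎

## 8 Killing at a barrier

We keep the solution $u$ of Section 7 and write $Y(w)=Y^u(w)$. These values define a finite measure on the rays of the tree. Let $Y^b$ be the mass of the rays that are never killed. It is the decreasing limit, as $l\to\infty$, of the sum $Y^{b,l}$ of $Y(w)$ over the unkilled particles of generation $l$.

*Proof of Theorem 2.* We first show that late killing is negligible, and then identify the event $\{Y^b>0\}$.

*Part I.* Since $\kappa_k''$ is bounded, we can choose $\theta'\in(0,\bar\theta)$ with $\limsup_k(b_k-K_k'(\theta'))/k<0$. For a small fixed $\eta>0$ there is then $\varepsilon>0$ such that
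$$\mathbb E\Big[\sum_{|w|=k}e^{\theta'X_w-K_k(\theta')}\mathbf 1_{\{X_w<b_k\}}\Big]\le e^{\eta b_k+K_k(\theta'-\eta)-K_k(\theta')}\le Ce^{-\varepsilon k}. \tag{14}$$

Put $r_n=m_n+x$ and $p=\lim_n\mathbb P(M_n\le r_n)>0$. By Lemma 9, we can choose $\lambda$ with $\mathbb E[e^{-\lambda W(\theta')/\Gamma}]<p/2$. Write $v=v^{\theta',\lambda}$. Lemma 5, (10) and (14) show that
$$\sum_{|w|=k}v_k(X_w)\mathbf 1_{\{X_w\ge b_k\}}\to\lambda W(\theta')\qquad\text{in probability}.$$

We claim that there is $k_0$ such that
$$u^{r_n}_{k,n}\le\Gamma v_k\quad\text{on }(-\infty,b_k)\qquad\text{whenever }k_0\le k\le n. \tag{15}$$
If this inequality fails at some point, then Proposition 7 gives $u^{r_n}_{k,n}\ge v_k/\Gamma$ on $[b_k,\infty)$. Consequently
$$\mathbb P(M_n\le r_n)\le\mathbb E\Big[\exp\Big(-\frac1\Gamma\sum_{|w|=k}v_k(X_w)\mathbf 1_{\{X_w\ge b_k\}}\Big)\Big].$$
For large $k\le n$, the left side exceeds $p/2$ and the right side is below $p/2$. This proves (15).

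Let $M_n^{b,l}$ be the maximum when killing is applied only up to generation $l\ge k_0$. By (10), (14) and (15),
$$\mathbb P\big(M_n^b\le r_n<M_n^{b,l}\big)\le\sum_{k=l+1}^n\mathbb E\Big[\sum_{|w|=k}u_{k,n}^{r_n}(X_w)\mathbf 1_{\{X_w<b_k\}}\Big]\le Ce^{-\varepsilon l},$$
uniformly in $n$. Since $u_{k,n}^{m_n}\to u_k$, for every $A\in\mathcal F_k$ we have
$$\mathbb P\big(\{M_n^{b,l}\le r_n\}\cap A\big)\to\mathbb E\big[\exp(-e^{-\bar\theta x}Y^{b,l});\,A\big].$$
Letting $l\to\infty$ proves the first assertion for $A\in\bigcup_k\mathcal F_k$. It extends to $\mathcal F_\infty$ by approximation.

*Part II.* Take $x=0$ and let $n\to\infty$ in (15). Together with (14), this gives
$$\sum_k\mathbb E\Big[\sum_{|w|=k}\big(1-e^{-Y(w)}\big)\mathbf 1_{\{X_w<b_k\}}\Big]<\infty .$$
As $Y(w)\le Y<\infty$, the Borel–Cantelli lemma shows that a.s. $Y$-almost every ray falls below $b$ only finitely often.

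Now let the environment $\mathbf e$ be stationary and ergodic, with shift $\sigma$. Apply the last conclusion to $b_k=-c'k$, where $-\mathbf E[\kappa_0'(\bar\theta)]<c'<c$. It shows that $X_w+c|w|\to\infty$ along $Y$-almost every ray. In particular, for the barrier of the theorem, $Y^b$ increases to $Y$ as $x_0\to\infty$. So survival has positive probability for large $x_0$.

Let $\chi(\mathbf e)$ be the probability that $Y^b>0$ when $x_0=0$. By Theorem 8, the cascade $Y$ restricted to generations $k,k+1,\dots$ is proportional to the corresponding cascade of the environment $\sigma^k\mathbf e$. Along $Y$-almost every ray, $X_w+c|w|$ attains a minimum. So for some particle $w$, a positive mass of rays through $w$ stays on or above the line of slope $-c$ through $(|w|,X_w)$. Therefore $\chi(\sigma^k\mathbf e)>0$ for some $k$. By stationarity and ergodicity,
$$\limsup_{k\to\infty}\chi(\sigma^k\mathbf e)>0\qquad\text{for almost every }\mathbf e .$$

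On survival, every generation contains an unkilled particle, so $\mathbb P(Y^b>0\mid\mathcal F_k)\ge\chi(\sigma^k\mathbf e)$ for all $k$. By Lévy's zero–one law, $Y^b>0$ a.s. on survival. On extinction we clearly have $Y^b=0$. ∎
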